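\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,array}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{A proof of fragmentation for uniformly spread opinions in the Hegselmann-Krause model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ opinions in the Hegselmann-Krause model start out equally spaced, or independent and uniform, on an interval of length $L$. Wedin proved that large populations reach consensus when $L\le 5.2$ and when $L$ is close to $6$. Simulations show fragmentation for many other lengths, but this had not been proved for any fixed $L$. We prove that, for all $L$ close to $7$, every sufficiently large equally spaced population freezes into exactly three clusters. The same holds for random opinions, with probability at least $1-e^{-c\sqrt n}$. We also obtain the first linear profile in the continuous agent model that provably never reaches consensus. It follows that the window of consensus around $L=6$ ends in a phase transition before $L=7$. The numerical part of the proof consists of two printed tables.
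\end{abstract}

\section{Introduction}
The Hegselmann-Krause model \cite{HK}, or HK-model, describes $n$ agents with real opinions $f_t(1),\dots,f_t(n)$, which are updated simultaneously by the rule
\begin{equation}\label{eq:HK}
f_{t+1}(i)=\frac{1}{|\mathcal N_i|}\sum_{j\in\mathcal N_i}f_t(j),\qquad \mathcal N_i=\{j:|f_t(j)-f_t(i)|\le 1\}.
\end{equation}
After finitely many steps the opinions \emph{freeze} into \emph{clusters} that are more than $1$ apart. A single cluster is a \emph{consensus}. We write $C_{\rm Eq}(L,n)$ for the final number of clusters when the initial opinions are equally spaced on $[0,L]$, and $C_{\rm Uni}(L,n)$ when they are independent and uniform on $[0,L]$.

Hegselmann suggested that, whatever the value of $L$, a suitable number of equally spaced agents might reach consensus (see \cite{L,W}). The simulations of Lorenz \cite{L} point to a different picture for large populations, which Wedin \cite{W} formulated as follows.

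\begin{conjecture}\label{con}
There are $0<L_1<L_2<L_3$ such that, with probability tending to $1$ as $n\to\infty$, $C_{\rm Uni}(L,n)$ equals $1$ for $L<L_1$, equals $3$ for $L_1<L<L_2$, and equals $1$ for $L_2<L<L_3$.
\end{conjecture}

The numerical values are about $5.23$, $5.67$ and $6.84$. With the help of a large computation, Wedin \cite{W} proved consensus in both models for $L\le5.2$ and for $L$ near $6$. His proof goes through the continuous agent model of Blondel, Hendrickx and Tsitsiklis \cite{BHT}, in which these initial states become a linear function.

Much less is known about fragmentation. Hegarty and Wedin \cite{HW} proved it for agents spaced at distance $1$, so that $L$ grows with $n$. In \cite{WH} they constructed a regular, but very uneven, continuous profile that never reaches consensus, and conjectured that linear examples exist. To our knowledge, it has remained consistent with all proved results that large uniform populations reach consensus for \emph{every} fixed $L$.

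There is a reason for the asymmetry. Consensus of the continuum happens in finite time, and so passes to large populations by continuity. Fragmentation concerns all times, and a single agent caught between two clusters can pull them together.

This paper contributes
\begin{enumerate}
\item an inequality between the sizes and positions of the emerging clusters that forces fragmentation, together with its verification at $L=7$,
\item a method for passing from fragmentation of the continuum to the exact final number of clusters in a finite population,
\item as a consequence, the following theorem and corollary.
\end{enumerate}

\begin{theorem}\label{thm:main}
There are $\varepsilon,c>0$ and $n_0$ such that the following hold whenever $|L-7|<\varepsilon$.
\begin{enumerate}
\item $C_{\rm Eq}(L,n)=3$ for all $n\ge n_0$.
\item $\mathbb P(C_{\rm Uni}(L,n)=3)\ge1-e^{-c\sqrt n}$ for all $n\ge n_0$.
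\item In the continuous agent model, the linear profile of diameter $L$ keeps a diameter above $3.8$ for all time, and all but at most two agents converge to one of three opinions.
\end{enumerate}
In each case (with the stated probability in (ii)), each outer cluster contains between $33.9\%$ and $34.3\%$ of the agents, and its distance from the middle cluster is between $1.92$ and $1.98$.
\end{theorem}

\begin{corollary}\label{cor:main}
There is an $L_*\in(6,7)$ with the following properties. For $6\le L<L_*$ the linear profile of diameter $L$ reaches consensus, and $C_{\rm Eq}(L,n)=1$ for all large $n$. The time that the linear profile needs tends to infinity as $L\uparrow L_*$, and at $L_*$ it never reaches consensus.
\end{corollary}

We do not prove Conjecture \ref{con}, whose middle phase remains open. We also do not prove fragmentation for all large $L$.

Two earlier ideas are essential here. The inequality in contribution (i) is the stability condition of \cite{BHT}. The interplay between a flat and a steep part of a profile, used in Lemma \ref{lem:core}, comes from \cite{WH}. We adapt it so that it also applies to discontinuous profiles.

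\textbf{Section 2} states a robust version of Theorem \ref{thm:main}, deduces the results above from it, and proves two lemmas on slopes. \textbf{Section 3} bounds the first six updates of the linear profile of diameter $7$, and \textbf{Section 4} follows this profile for all later times. \textbf{Section 5} treats perturbations, including finite populations. \textbf{Section 6} discusses what is left open.

\section{Definitions and results}
It is convenient to index the agents by $[0,7]$. We write $\langle f\rangle_X$ for the average of $f$ over $X$, and $|X|$ for Lebesgue measure.

\begin{definition}
A \emph{profile} is a non-decreasing function $f:[0,7]\to\mathbb R$. Its \emph{diameter} is $f(7)-f(0)$. It is \emph{regular} if its difference quotients lie between two positive constants. It is \emph{discrete on $n$ agents} if it is constant on $[0,7/n]$ and on each interval $(7(i-1)/n,7i/n]$, $2\le i\le n$. Agent $a$ \emph{sees} agent $b$ if $|f(a)-f(b)|\le1$. The \emph{update} of $f$ is
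\[
Uf=\Phi\circ f,\qquad\text{where}\quad \Phi(y)=\langle f\rangle_{\{b:\,|f(b)-y|\le1\}}.
\]
\end{definition}

For discrete profiles this is the rule \eqref{eq:HK}. We often use that the average of a profile over $[u,v]$ is non-decreasing in both $u$ and $v$. In particular, $Uf$ is a profile. We also use two facts from \cite{BHT} (see also \cite[Section 2]{W}): if $f$ is regular with diameter above $2$, then $Uf$ is regular, and $U$ is continuous at $f$ in the supremum norm.

Throughout, $f_0(a)=a$ and $f_t=U^tf_0$. These profiles are symmetric: $f_t(7-a)=7-f_t(a)$. Proposition \ref{prop:limit} will provide numbers
\[
\ell\in[1.524,\,1.578],\qquad M\in[2.378,\,2.395]
\]
that describe their limit. A profile is called \emph{$\theta$-close} if its opinions on the three \emph{blocks}
\[
[0,M-\theta],\qquad[M+\theta,7-M-\theta],\qquad[7-M+\theta,7]
\]
are within $\theta$ of $\ell$, $7/2$ and $7-\ell$, respectively.

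\begin{theorem}\label{thm:robust}
For every $\theta>0$ there is an $\eta>0$ with the following property. Let $g$ be a profile with $g(0)=0$ and
\begin{equation}\label{eq:hyp}
|g(b)-g(a)-(b-a)|\le\eta(b-a)+h\qquad\text{for all }a\le b,
\end{equation}
where either $h=0$, or $g$ is discrete on $n$ agents and $nh^2\le\eta$. Then $U^tg$ is $\theta$-close for all large $t$. In the first case all but at most two agents converge to one of three opinions. In the second case $g$ freezes into exactly three clusters.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Take $\theta=0.0005$. For $L$ near $7$, the linear profile satisfies \eqref{eq:hyp} with $h=0$, and the equally spaced profile satisfies it with $h=O(1/n)$.

For the random model, fix $\lambda>0$ and let $X_1\le\dots\le X_n$ be the sorted opinions. By Chernoff's inequality and a union bound, the following holds with probability at least $1-e^{-c\sqrt n}$ when $n$ is large: every difference $X_j-X_i$ with $j-i\ge\lambda\sqrt n$ is within a factor $1\pm\eta/3$ of $L(j-i)/n$. By monotonicity the other differences are then $O(\lambda/\sqrt n)$. So, after a translation, \eqref{eq:hyp} holds with $h=O(\lambda/\sqrt n)$, and $nh^2\le\eta$ if $\lambda$ is small. This proves Theorem \ref{thm:main}.

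For the corollary we quote three results from \cite{W}. The set of $L$ for which the linear profile reaches consensus is open and contains $6$. For such $L$ we have $C_{\rm Eq}(L,n)=1$ when $n$ is large. A symmetric regular profile reaches consensus if its diameter ever becomes at most $2$. Let $L_*$ be the least $L>6$ outside the set just mentioned. Then $L_*<7$ by Theorem \ref{thm:main}(iii). At $L_*$ the diameter always exceeds $2$, and by continuity this remains true up to any given time when $L$ is close enough to $L_*$.
\end{proof}

We turn to slopes. Let $\mu$ be the image of Lebesgue measure under a profile $f$. For opinions $y\le y'\le y+2$, the definition of $\Phi$ gives
\begin{multline}\label{eq:diff}
\mu([y'-1,y'+1])\,\big(\Phi(y')-\Phi(y)\big)\\
=\int_{(y+1,\,y'+1]}(z-\Phi(y))\,d\mu(z)+\int_{[y-1,\,y'-1)}(\Phi(y)-z)\,d\mu(z).
\end{multline}
If $f$ is regular, let $[u,v]=[u(a),v(a)]$ be the set of agents seen by $a$, and put $\delta=Uf(a)-f(a)$. Then \eqref{eq:diff} yields the formula of \cite{WH},
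\begin{equation}\label{eq:der}
(Uf)'(a)=\frac{f'(a)}{v-u}\left(\frac{1+\delta}{f'(u)}+\frac{1-\delta}{f'(v)}\right),
\end{equation}
wherever the derivatives exist. The first term is omitted if $u=0$, and the second if $v=7$. We need a version of this for discrete approximations.

\begin{definition}
Fix numbers $h_k\ge0$ with $h_k\to0$. A sequence of profiles $g^k$ has \emph{slope in $[p,P]$ at $a$} if, for every $\epsilon>0$, there are a neighbourhood of $a$ and a constant $C$ such that
\[
(p-\epsilon)(b'-b)-Ch_k\le g^k(b')-g^k(b)\le(P+\epsilon)(b'-b)+Ch_k
\]
for all large $k$ and all $b\le b'$ in that neighbourhood.
\end{definition}

\begin{lemma}\label{lem:slope}
Let $g^k\to f$ uniformly, where $f$ is regular with diameter above $2$. Suppose that $g^k$ has slope in given compact subintervals of $(0,\infty)$ at $a$, $u(a)$ and $v(a)$. Then the slope of $Ug^k$ at $a$ lies in the interval spanned by the values of \eqref{eq:der}, as $f'(a),f'(u),f'(v)$ range over these subintervals. If $f(a)$ is at distance exactly $1$ from an extreme opinion, the values both with and without the corresponding term are included.
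\end{lemma}
\begin{proof}
Apply \eqref{eq:diff} to $g^k$, with $y=g^k(b)$ and $y'=g^k(b')$. If $k$ is large and $b,b'$ are near $a$, then the first factor on the left is arbitrarily close to $v-u$, and the integrands are arbitrarily close to $1-\delta$ and $1+\delta$. If the slope at $v$ lies in $[p,P]$, then the mass of $(y+1,y'+1]$ lies between $(y'-y)/(P+\epsilon)-O(h_k)$ and $(y'-y)/(p-\epsilon)+O(h_k)$. The lower bound has to be replaced by $0$ when $f(a)+1$ is the largest opinion, and the mass is $0$ when $f(a)+1$ exceeds it. The same applies at $u$. Finally, the slope at $a$ bounds $y'-y$.
\end{proof}

\begin{definition}
Put $\kappa=1.94$. The \emph{core} is the set of agents $[0,\kappa]$, and the \emph{strip} of a profile $f$ is
\[
J(f)=\{a:f(0)+1<f(a)\le f(\kappa)+1\}.
\]
We call $f$ \emph{$(P,\sigma,h)$-controlled} if the following two conditions hold.
\begin{enumerate}
\item $f(b)-f(a)\le P(b-a)+h$ for all $a\le b$ in the core.
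\item For every interval $I$, the agents of $J(f)$ with opinions in $I$ have measure at most $\sigma|I|+h$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:core}
Let $f$ be regular or discrete, and $(P,\sigma,h)$-controlled with $\sigma\le1$. Suppose that $f(\kappa)-f(0)\le1/8$ and that agent $0$ sees a set of measure at least $9/4$. Put
\[
P'=\tfrac12\sigma P,\qquad\sigma'=8\sigma P,\qquad h'=(1+\sigma)h.
\]
Then $Uf(b)-Uf(a)\le P'(b-a)+h'$ on the core. For every interval $I\subseteq[f(0)+1,\infty)$, the agents of $J(f)$ that move into $I$ have measure at most $\sigma'|I|+h'$. In particular, if $J(Uf)\subseteq J(f)$, then $Uf$ is $(P',\sigma',h')$-controlled.
\end{lemma}
\begin{proof}
For two agents $a\le b$ in the core, the second integral in \eqref{eq:diff} vanishes. The first has integrand at most $9/8$ and is taken over a mass of at most $\sigma(P(b-a)+h)+h$. Dividing by $9/4$ gives the first claim.

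Now let $y\le y'$ be the opinions of two agents in $J(f)$ that move into $I$. The first integral in \eqref{eq:diff} is non-negative. In the second, the integrand is at least $f(0)+1-f(\kappa)\ge7/8$. The left side is at most $7|I|$, so $\mu([y-1,y'-1))\le8|I|$. Since $f(0)<y-1\le y'-1\le f(\kappa)$, we may apply condition (i) to agents just outside $f^{-1}([y-1,y'-1))$. This gives $y'-y\le8P|I|+h$. By condition (ii), the agents in question have measure at most $\sigma(8P|I|+h)+h$.
\end{proof}

\section{The first six updates}
All bounds in this section rest on \eqref{eq:der} and the following observation.

\begin{lemma}\label{lem:interp}
Let $F$ be Lipschitz on an interval of length $\Delta$, with $p\le F'\le P$. Then its graph lies in the parallelogram formed by the lines of slopes $p$ and $P$ through its endpoints. The integrals of $F$ and of its chord over any subinterval differ by at most $(P-p)\Delta^2/8$.
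\end{lemma}
\begin{proof}
The first claim is clear. If the chord has slope $s$, it cuts the parallelogram into two triangles, each of area $\Delta^2(P-s)(s-p)/(2(P-p))\le(P-p)\Delta^2/8$.
\end{proof}

Put $S_t(a)=\int_0^af_t$. Then $f_{t+1}(a)=(S_t(v)-S_t(u))/(v-u)$, and by symmetry $S_t(7-a)=S_t(a)+7(7/2-a)$.

The profile $f_3$ is piecewise elementary and equals the identity on $[3,4]$. Appendix A gives it explicitly and explains the columns for $f_3$, $S_3$ and $f_3'$ in Table 1. The nodes of that table are the agents
\[
0,\ \sqrt2-1,\ 1,\ 1.25,\ 1.5,\ 1.625,\ 1.75,\ 1.85,\ f_2^{-1}(\tfrac{23}{12}),\ 2,\ 2.0625,\ 2.125,\ 2.35,\ 3,
\]
the agents in $[0,3]$ whose opinions at time $3$ differ from theirs by $1$, and the agents $f_3(2.125)+1$, $f_3(0)+2$, $f_3(2.35)+1$ and $7/2$. We call the interval between two consecutive nodes a \emph{cell}.

\begin{table}[p]\centering\small
\begin{tabular}{l|lll|lll}
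$a$&$f_3$&$S_3$&$f_3'$&$f_4$&$T$&$f_4'$\\\hline\hline
0&1.2125&0&.045, .057&1.4031&0&.0098, .0133\\
0.4142&1.2336&0.5065&.079, .087&1.4079&0.5822&.0171, .0207\\
1&1.2824&1.2432&.173, .184&1.4190&1.4102&.038, .044\\
1.25&1.3270&1.5694&.183, .192&1.4292&1.7662&.040, .047\\
1.5&1.3738&1.9069&.473, .492&1.4400&2.1248&.107, .118\\
1.5558&1.4007&1.9843&.491, .514&1.4463&2.2054&.192, .214\\
1.625&1.4355&2.0824&.513, .560&1.4603&2.3059&.201, .244\\
1.75&1.5025&2.2660&.559, .601&1.4881&2.4902&.227, .268\\
1.85&1.5605&2.4191&.600, .644&1.5128&2.6402&.251, .292\\
1.9434&1.6185&2.5676&2.43, 2.87&1.5381&2.7827&1.00, 1.45\\
2&1.7675&2.6633&1.90, 2.16&1.6060&2.8717&.84, 1.13\\
2.0625&1.8941&2.7776&2.15, 2.39&1.6669&2.9740&1.01, 1.29\\
2.1093&2&2.8686&2.38, 2.48&1.7201&3.0532&1.00, 1.08\\
2.125&2.0382&2.9004&1.49, 1.61&1.7364&3.0804&.60, .75\\\hline
2.2376&2.2125&3.1396&1.60, 1.63&1.8118&3.2801&5.9, 9.5\\
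2.2507&2.2336&3.1687&1.62, 1.66&1.9089&3.3045&5.2, 8.5\\
2.2804&2.2824&3.2358&1.65, 1.70&2.1048&3.3641&4.0, 5.2\\
2.3071&2.3270&3.2973&1.68, 1.73&2.2269&3.4219&4.6, 6.0\\
2.3345&2.3738&3.3617&1.72, 1.75&2.3720&3.4849&2.77, 2.98\\
2.35&2.4007&3.3987&1.00, 1.02&2.4166&3.5221&1.60, 1.74\\
2.3845&2.4355&3.4822&.98, 1.01&2.4740&3.6064&1.52, 1.75\\
2.4520&2.5025&3.6489&.96, .99&2.5837&3.7771&1.48, 1.67\\
2.5114&2.5605&3.7992&.95, .97&2.6774&3.9334&1.45, 1.61\\
2.5720&2.6185&3.9560&.90, .96&2.7697&4.0984&.63, .78\\
2.7325&2.7675&4.3884&.86, .91&2.8821&4.5520&.65, .77\\
2.8753&2.8941&4.7929&.83, .87&2.9835&4.9708&.59, .69\\\hline
3&3&5.1603&1, 1&3.0632&5.3478&.76, .86\\
3.0382&3.0382&5.2756&1, 1&3.0944&5.4654&.76, 1.08\\
3.2125&3.2125&5.8203&1, 1&3.2513&6.0184&.68, .99\\
3.4007&3.4007&6.4427&1, 1&3.4039&6.6447&.89, 1.05\\
3.5&3.5&6.7853&&3.5&6.9875&
\end{tabular}
\caption{The third and fourth updates. Nodes and values are correct to within $10^{-4}$. The slope columns give a lower and an upper bound between the given row and the next.}
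\end{table}

\medskip\noindent\textbf{The fourth update.}
For a node $a\le3$, the values $S_3(u)$ and $S_3(v)$ are either in the table or follow from $f_3(b)=b$ on $[3,4]$. For instance, $f_4(1)=3.2358/2.2804$. For the nodes $3.0382$, $3.2125$, $3.4007$ and $3.5$, the values of $7-v$ are $2.9545$, $2.7546$, $2.5518$ and $2.4495$.

The bounds on $f_4'$ come from evaluating \eqref{eq:der} on each cell, with each quantity replaced by its range. In a first evaluation, $\delta$ and $v-u$ are confined using only the monotonicity of $f_3$, $f_4$, $u$ and $v$. This gives the printed bounds on the last four cells. On every other cell it shows that $f_4'/f_3'$ stays on one side of $1$, so that $\delta$ is monotone. So is $v-u$, since either $u=0$ or the ranges of $f_3'(u)$ and $f_3'(v)$ are disjoint. On these cells the printed bounds come from a second evaluation, with $\delta$ and $v-u$ between their end values. On $[1,1.25]$, for example,
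\[
\frac{.173}{1.70}\cdot\frac{.8634}{2.3071}\le f_4'\le\frac{.184}{1.65}\cdot\frac{.8978}{2.2804},
\]
up to the stated rounding, which the printed bounds absorb.

Let $T$ be the integral from $0$ of the piecewise linear interpolant of the printed values of $f_4$, extended by symmetry. Summing the errors in Lemma \ref{lem:interp} and allowing for rounding, we get, for $u\le v$,
\begin{equation}\label{eq:E}
\big|S_4(v)-S_4(u)-T(v)+T(u)\big|\le
\begin{cases}0.0026&\text{if }v\le2.572,\\0.007&\text{if }v\le3.59,\\0.014&\text{always.}\end{cases}
\end{equation}

\medskip\noindent\textbf{The fifth update.}
For each agent in Table 2, the parallelograms of Lemma \ref{lem:interp} enclose first $f_4(a)$, and then $u$ and $v$. The average of $f_4$ between the upper bounds for $u$ and $v$ is an upper bound for $f_5(a)$, and is estimated by \eqref{eq:E}. Lower bounds are obtained in the same way. For example, $f_4(2.378)\le2.4639$ gives $u\le1.6435$ and $v\le3.4657$, so
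\[
f_5(2.378)\le\frac{6.8680-2.3330+0.007}{1.8222}<2.494.
\]
The slope bounds come from a single evaluation of \eqref{eq:der}, using all cells of Table 1 that $a$, $u$ and $v$ can meet. On $[2.378,2.395]$, for example, we have $1.633\le u\le1.771$, $3.457\le v\le3.493$ and $\delta\ge-0.019$, so
\begin{equation}\label{eq:steep}
f_5'\ge\frac{1.52}{1.86}\left(\frac{0.981}{0.268}+\frac{1.019}{1.05}\right)>3.75.
\end{equation}
On the core we have $2.344\le v\le2.427$ and $1-\delta\le1.043$, so
\begin{equation}\label{eq:flat}
f_5'\le\frac{0.292}{1.52}\cdot\frac{1.043}{2.344}<0.09.
\end{equation}

\begin{table}[t]\centering\small
\begin{tabular}{l|ll|l||l|ll|l}
$a$&lower&upper&$f_5'$&$a$&lower&upper&$f_5'$\\\hline\hline
0&1.4955&1.4983&.001, .002&2.344&&1.957&\\
0.4142&1.4962&1.4989&.002, .006&2.35&&2.160&\\
1&1.4979&1.5007&.008, .012&2.357&&2.286&\\
1.5&1.5027&1.5058&.02, .03&2.364&&2.411&\\
1.5558&1.5042&1.5074&.04, .07&2.378&2.474&2.494&$\ge3.75$\\
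1.75&1.5144&1.5175&.05, .09&2.395&2.562&2.584&$\ge3.75$\\
1.9434&1.5265&1.5308&.22, .44&2.42&2.679&2.721&\\
2&1.5448&1.5482&.20, .44&2.4520&2.765&2.782&\\
2.125&1.5818&1.5853&.15, .58&2.5114&2.877&2.915&\\
2.2376&1.614&1.628&3.0, 7.5&2.5720&3.010&3.043&\\
2.2507&1.678&1.688&1.7, 7.5&2.7325&3.125&3.150&\\
2.2804&1.800&1.808&1.4, 3.3&3&3.254&3.278&\\
2.3071&1.856&1.867&1.6, 4.3&3.2125&3.381&3.399&\\
2.3345&1.931&1.943&&3.5&3.5&3.5&
\end{tabular}
\caption{Bounds for $f_5(a)$, and for $f_5'$ between the given row and the next. Agents that occur in Table 1 are the same exact nodes as there.}
\end{table}

\medskip\noindent\textbf{The sixth update.}
From now on we write
\[
\ell_t=f_t(0),\qquad o_t=f_t-\ell_t,\qquad J(f_t)=(\alpha_t,\beta_t].
\]
Thus agent $0$ sees exactly $[0,\alpha_t]$, and $\ell_{t+1}=\langle f_t\rangle_{[0,\alpha_t]}$. If an agent $a\le\alpha_t$ sees no further than $v$, then
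\begin{equation}\label{eq:offset}
o_{t+1}(a)\le\frac1v\int_{\alpha_t}^v(f_t-\ell_{t+1}).
\end{equation}

\begin{prop}\label{prop:six}
The following hold.
\begin{enumerate}
\item $2.378<\alpha_5<\beta_5<2.395$ and $o_5(\kappa)<1/8$, and $f_5$ is $(0.09,\,0.27,\,0)$-controlled.
\item $S_5(2.378)\le3.665$ and $\ell_6\ge1.524$.
\item $f_6(2.344)\le1.66$, $f_6(\alpha_5)\le2.1$, $f_6(\beta_5)\ge2.71$ and $f_6(2.452)\ge3.19$.
\item $\int_0^{2.344}o_6\le0.0136$, $\int_{2.344}^{2.378}o_6\le0.0168$ and $o_6(\alpha_5)\le0.56$.
\end{enumerate}
\end{prop}
\begin{proof}
All sums below are taken over the rows of Table 2. The rounding of the nodes is absorbed in the stated constants.

Part (i) follows from the table, \eqref{eq:steep} and \eqref{eq:flat}.

For (ii), the trapezoidal sum of the upper bounds over $[0,2.3345]$ is at most $3.5623$, and the errors from Lemma \ref{lem:interp} total at most $0.0031$. The upper Riemann sum over $[2.3345,2.378]$ is at most $0.0994$. Hence $S_5(2.378)\le3.665$. The lower Riemann sum gives $S_5(2.378)\ge3.625$, so $\ell_6\ge3.625/2.378>1.524$.

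For (iii), agent $2.344$ sees no further than $2.572$, and agent $\alpha_5$ sees no further than $3.5$. Part (ii) and upper Riemann sums give
\[
\langle f_5\rangle_{[0,2.572]}\le1.643,\qquad\langle f_5\rangle_{[0,3.5]}\le2.096.
\]
Agent $\beta_5$ sees $[\kappa,v]$ with $v\ge3.5$. Agent $2.452$ sees $[u,v]$ with $u\ge2.2507$ and $v\ge4$. Lower Riemann sums, together with $\langle f_5\rangle_{[3,4]}=3.5$, give
\[
\langle f_5\rangle_{[\kappa,3.5]}\ge2.71,\qquad\langle f_5\rangle_{[2.2507,4]}\ge3.19.
\]

For (iv), first let $a\le2.2376$. Then $v(a)\le2.42$, so $v(a)-\alpha_5\le o_5(a)/3.75$. By \eqref{eq:offset},
\[
o_6(a)\le\frac{2.628-1.524}{2.378\cdot3.75}\,o_5(a)\le\tfrac18\,o_5(a).
\]
The trapezoidal sum and its errors, as in (ii), give $\int_0^{2.2376}o_5\le0.043$. For the remaining agents we bound the right side of \eqref{eq:offset} by an upper Riemann sum for $v^{-1}\int_{2.378}^v(f_5-1.524)$. The result is
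\[
\begin{array}{c|cccccc}
a\le&2.2507&2.3071&2.344&2.35&2.357&\alpha_5\\\hline
v(a)\le&2.4520&2.5114&2.5720&3&3.2125&3.5\\
o_6(a)\le&0.037&0.069&0.103&0.332&0.434&0.560
\end{array}
\]
Integrating these bounds proves (iv).
\end{proof}

\section{The case $L=7$}
Suppose that two clusters at distance $d<2$ have sizes $M>m$. An agent who sees both moves to their centre of mass, and loses sight of the smaller one precisely when $dM>M+m$. This is the stability condition of \cite{BHT}. In our setting $d=7/2-\ell$ and $m=7-2M$, so it reads $M(9/2-\ell)>7$. We follow its counterpart at time $t$,
\begin{equation}\label{eq:Psi}
\Psi_t=\int_0^{\alpha_t}\big(\tfrac92-f_t\big)-7=\alpha_t\big(\tfrac92-\ell_{t+1}\big)-7.
\end{equation}

\begin{prop}\label{prop:limit}
For all $t\ge5$ we have $\Psi_t\ge0.002$ and $\alpha_t<\alpha_{t+1}<\beta_{t+1}<\beta_t$. The limits $\ell=\lim\ell_t$ and $M=\lim\alpha_t=\lim\beta_t$ exist and satisfy
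\[
1.524\le\ell\le1.578,\qquad2.378\le M\le2.395,\qquad M\big(\tfrac92-\ell\big)>7.
\]
Moreover, $f_t(a)\to\ell$ for $a<M$, and $f_t(a)\to7/2$ for $M<a<7-M$.
\end{prop}
\begin{proof}
Starting from $P_5=0.09$ and $\sigma_5=0.27$, define $P_t$ and $\sigma_t$ by the recursion of Lemma \ref{lem:core}. Then $\sigma_6<0.195$, $P_6<0.013$ and $\sigma_7<0.019$. The product $R_t=\sigma_tP_t$ satisfies $R_{t+1}=4R_t^2$ and tends to $0$.

Fix $N\ge5$ and assume that $\Psi_t>0$ for $5\le t<N$. In Steps 1 and 2 we deduce that $\Psi_N\ge0.002$.

\medskip\noindent\textbf{Step 1:} We show by induction that, for $6\le t\le N$:
\begin{enumerate}
\item[I$_t$:] $1.524\le\ell_t<1.578$ and $f_t(\alpha_{t-1})<2.5$.
\item[II$_t$:] $f_t(\beta_{t-1})\ge2.67$ and $f_t(2.452)\ge3.19$. If $t\ge7$, then $f_t(2.452)\ge3.4$.
\item[III$_t$:] $f_t(2.344)\le1.66$.
\item[IV$_t$:] $\alpha_{t-1}<\alpha_t<\beta_t<\beta_{t-1}$, and $f_t$ is $(P_t,\sigma_t,0)$-controlled. The opinions in any interval $I\subseteq[\ell_t+1,2.67]$ have mass at most $\sigma_t|I|$.
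\end{enumerate}
The first three conditions imply
\[
f_t(\alpha_{t-1})<\ell_t+1<f_t(\kappa)+1<2.67\le f_t(\beta_{t-1}).
\]
So IV$_t$ follows from them by Lemma \ref{lem:core}, applied to $f_{t-1}$. In particular $2.378<\alpha_t<2.395$. The bound $\ell_t<9/2-7/2.395<1.578$ follows from $\Psi_{t-1}>0$. The remaining claims for $t=6$ are in Proposition \ref{prop:six}.

Suppose that the conditions hold at time $t<N$. Since $\ell_t+2<6-\ell_t$, agent $\alpha_t$ sees no further than $7-\alpha_t$. By symmetry,
\[
f_{t+1}(\alpha_t)\le\langle f_t\rangle_{[0,7-\alpha_t]}=\frac52-\frac{\Psi_t}{7-\alpha_t}<\frac52.
\]
As $\ell_t$ is non-decreasing, I$_{t+1}$ follows.

Agent $\beta_t$ sees $[\kappa,v]$ with $v\ge3.5$. Splitting $[\kappa,3.5]$ at $2.395$ and $2.452$, we get
\[
f_{t+1}(\beta_t)\ge\frac{0.455\cdot1.524+0.057\cdot2.524+1.048\cdot3.19}{1.56}>2.67.
\]
Agent $2.452$ sees its mirror image $4.548$, but not agent $2.344$. Hence its new opinion is at least
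\begin{equation}\label{eq:centre}
\langle f_t\rangle_{[2.344,\,4.548]}\ge\frac{0.108\cdot1.524+2.096\cdot3.5}{2.204}>3.4.
\end{equation}
This proves II$_{t+1}$.

Call an agent $a$ \emph{settled} at time $t$ if $f_t(a)\le1.66$. For such an agent, IV$_t$ and \eqref{eq:offset} give
\begin{equation}\label{eq:settled}
o_{t+1}(a)\le\frac{2.66-1.524}{2.378}\,\sigma_t\,o_t(a)\le\tfrac12\sigma_t\,o_t(a).
\end{equation}
Thus $f_{t+1}(a)\le1.578+0.014$, and the agent remains settled. This proves III$_{t+1}$.

\medskip\noindent\textbf{Step 2:} By the definition of $o_{t+1}$,
\[
\int_0^{\alpha_t}f_{t+1}=\int_0^{\alpha_t}f_t+\int_0^{\alpha_t}o_{t+1}.
\]
For $a\le\alpha_N$, let $s=s(a)$ be the first time $s\ge5$ with $a\le\alpha_s$. Summing over $t$ gives
\begin{equation}\label{eq:account}
\Psi_N+7=\int_0^{\alpha_N}\Big(\tfrac92-f_{s(a)}(a)-\sum_{s(a)<t\le N}o_t(a)\Big)\,da.
\end{equation}
In what follows, all times are at most $N$.

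If $a\le2.344$, then $a$ is settled at time $6$, and \eqref{eq:settled} bounds the sum in \eqref{eq:account} by $1.1\,o_6(a)$.

Next, suppose that $f_t(a)\le2.1$ with $t=6$, or that $f_t(a)\le2.22$ with $t\ge7$. By II$_t$, agent $a$ sees no further than $2.452$, so \eqref{eq:offset} gives
\[
o_{t+1}(a)\le\frac{(2.452-2.378)(3.22-1.524)}{2.452}<0.052.
\]
The agent is then settled, and by \eqref{eq:settled}
\begin{equation}\label{eq:tail}
\sum_{r>t}o_r(a)\le0.053.
\end{equation}
By Proposition \ref{prop:six}(iii), this applies with $t=6$ to all $a\le\alpha_5$.

We claim that the integrand in \eqref{eq:account} is positive for $a>2.378$. We always have $\frac92-f_s(a)\ge\frac72-\ell_s>1.92$. If $s=5$, the sum is at most $0.56+0.053$. If $s\ge6$, then $f_{s+1}(a)<2.5$, so $o_{s+1}(a)\le0.976$. At time $s+1$ the agent sees no further than $3.5$, so
\[
o_{s+2}(a)\le\frac{(3.5-2.378)(3.5-1.524)}{3.5}<0.634.
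\]
Hence $f_{s+2}(a)\le2.22$, and \eqref{eq:tail} applies with $t=s+2$. The sum is thus at most $0.976+0.634+0.053<1.92$, which proves the claim.

We may therefore restrict the integral to $[0,2.378]$. Proposition \ref{prop:six} then gives
\[
\Psi_N+7\ge\tfrac92\cdot2.378-3.665-1.1\cdot0.0136-0.0168-0.034\cdot0.053>7.002.
\]
By induction on $N$, the conclusions of Steps 1 and 2 hold at all times.

\medskip\noindent\textbf{Step 3:} Since $\beta_t-\alpha_t\le2R_t\to0$, the limits exist. They satisfy the stated inequalities by I$_t$, IV$_t$ and \eqref{eq:Psi}. Each agent $a<M$ is eventually settled, so $f_t(a)\to\ell$.

If $M<a\le2.452$, then $f_t(a)\ge2.67$ for large $t$. Such an agent sees $4.548$ but not $2.344$, so $f_{t+1}(a)\ge3.4$ by \eqref{eq:centre}. Thus, for any small $\epsilon>0$ and all large $t$, each agent in $[M+\epsilon,7-M-\epsilon]$ sees this whole symmetric interval, and otherwise only a set of measure at most $4\epsilon$. Its next opinion is $7/2+O(\epsilon)$, which completes the proof.
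\end{proof}

\section{Propagation of errors due to discretisation}
\begin{proof}[Proof of Theorem \ref{thm:robust}]
We may assume that $\theta$ is small. Consider any sequence of profiles $g^k$ that satisfy the hypotheses with parameters $\eta_k\to0$ and $h_k$. It suffices to prove the conclusion for all large $k$. We have $h_k\to0$, so $g^k\to f_0$ uniformly. By continuity, $U^tg^k\to f_t$ uniformly for each fixed $t$.

We write $g_t=U^tg^k$, $h=h_k$ and $n=n_k$. Implied constants do not depend on $k$, $t$ or $\theta$. In the discrete case, \eqref{eq:hyp} applied to an interval on which $g^k$ is constant shows that $nh\ge6$.

\medskip\noindent\textbf{Step 1:} We show that $g_5$ is $(0.1,\,0.3,\,O(h))$-controlled.

The sequence $g_0$ has slope $1$ everywhere. Call an opinion of $f_t$ \emph{singular} if it is taken at an endpoint of one of the smooth pieces of $f_t$. For $t\le3$ these opinions are listed in Appendix A. No two of them differ by $1$ or $2$, except for the opinions $3$ and $4$ at time $3$. Apart from this exception, at most one of the opinions $f_t(a)$ and $f_t(a)\pm1$ is singular. Four applications of Lemma \ref{lem:slope} therefore show that $g_4$ has slope between the one-sided derivatives of $f_4$ at every agent other than $3$ and $4$.

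The evaluations \eqref{eq:steep} and \eqref{eq:flat} do not involve these two agents, and they take into account both cells at each node that they meet. By one more application of the lemma, $g_5$ has slope at most $0.09$ on the core and at least $3.75$ on $[2.378,2.395]$. For large $k$ the latter interval contains $J(g_5)$. Covering both intervals by finitely many neighbourhoods proves the claim.

Redefine $P_t$ and $\sigma_t$ by starting the recursion from $P_5=0.1$ and $\sigma_5=0.3$. Then $\sigma_tP_t\le2^{-t}$ and $\prod(1+\sigma_t)<\infty$. As long as the strips are nested and the other hypotheses of Lemma \ref{lem:core} hold, $g_t$ is $(P_t,\sigma_t,O(h))$-controlled, and so
\begin{equation}\label{eq:J}
|J(g_t)|=O(2^{-t}+h).
\end{equation}
By Proposition \ref{prop:limit} and uniform convergence, this is the case up to any fixed time if $k$ is large. The same statements hold for the mirror image $J'(g_t)$ of the strip, defined from the right end of the profile.

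\medskip\noindent\textbf{Step 2:} Choose $t_0$ so that $f_t$ is $\theta/4$-close for all $t\ge t_0$, and so that $2^{-t_0}$ is a sufficiently small multiple of $\theta$. For large $k$, the profiles $g_{t_0}$, $g_{t_0+1}$ and $g_{t_0+2}$ are $\theta/3$-close. We will prove by induction that $g_t$ is $\theta$-close for all $t\ge t_0$. The estimates below are made under the hypothesis that this holds up to the current time.

Put $d=7/2-\ell$, $m=7-2M$ and $z=dm/(M+m)$. By Proposition \ref{prop:limit},
\[
z<d-1<1,\qquad\frac{dm}{m+M-\kappa}>1.59.
\]
Divide the agents, from left to right, into sets $A_t$, $J_t$, $B_t$, $J'_t$, $A'_t$, where $J_t$ and $J'_t$ are the two strips of $g_t$. Since $\theta$ is small, we have the following facts and their mirror images.
\begin{itemize}
\item An agent in $A_t$ sees all of the first block and none of the third, so it moves to at most $\ell+z+O(\theta)$. From there it sees the first block but not the second, and moves to $\ell+O(\theta)$.
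\item An agent to the right of $J_t$ sees none of the core. An opinion just above $g_t(\kappa)+1$ is within sight of the whole second block. By monotonicity, such an agent therefore moves to at least $\ell+3/2$. Thus an agent in $B_t$ moves into $[\ell+3/2,\,11/2-\ell]$. From there it sees the second block but neither of the others, and moves to $7/2+O(\theta)$.
\end{itemize}
It follows that $A_t$, $B_t$ and $A'_t$ increase with $t$. So the strips remain nested, and \eqref{eq:J} continues to hold on both sides. Put $j_t=|J_t|+|J'_t|$.

For $t\ge t_0+2$, let $\xi_t=(\xi_t^A,\xi_t^B,\xi_t^{A'})$ be the averages of $g_t$ over the three groups $A_{t-2}$, $B_{t-2}$, $A'_{t-2}$. By the two facts above, at time $t$ each member of a group sees its whole group and nobody in the other two. Each group has measure above $2$, and the remaining agents have measure $j_{t-2}$. Consequently,
\begin{equation}\label{eq:move}
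\begin{gathered}
\text{at time $t+1$, each group lies within $O(j_{t-2})$ of its entry in $\xi_t$,}\\
\text{and}\quad|\xi_{t+1}-\xi_t|=O(j_{t-2}).
\end{gathered}
\end{equation}
The groups contain the three blocks. The entries of $\xi_{t_0+2}$ are within $\theta/3+O(\theta^2)\le\theta/2$ of $\ell$, $7/2$ and $7-\ell$. To close the induction, it therefore suffices to show that $\xi_t$ never moves more than $\theta/4$ from $\xi_{t_0+2}$.

If $h=0$, this follows from \eqref{eq:J} and \eqref{eq:move}. These also show that $\xi_t$ converges and that each strip shrinks to at most one point. The theorem follows in this case.

In the discrete case put $t_1=t_0+\lceil\log_2(1/h)\rceil$. Up to time $t_1+3$, the displacement of $\xi_t$ is $O(2^{-t_0}+h\log(1/h))$, which is less than $\theta/8$ for large $k$. From time $t_1$ on we have $j_t=O(h)$.

\medskip\noindent\textbf{Step 3:} It remains to show that the few agents left in the strips cannot cause a further displacement of more than $O(nh^2)$, however long they stay there.

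At time $t_1$, the agents in the core differ only in which agents of $J_{t_1}$ they see. That strip contains $O(nh)$ of the $n$ agents. So at time $t_1+1$ the core meets only $O(nh)$ clusters. Let $\mathcal U$ be the set of left endpoints of these clusters, as subintervals of $[0,7]$. Clusters never split. Hence, at any later time, the set seen by an agent in the left strip has its left endpoint in $\mathcal U$.

Put $M_*=|A_{t_1}|$, $m_*=|B_{t_1}|$ and $d_t=\xi^B_t-\xi^A_t$. Let $t\ge t_1+3$, and suppose that $J_{t+1}$ contains an agent $a$. Then $a\in J_t$. At time $t$ it sees the left group from some $u\in\mathcal U$ onwards, the whole middle group, and none of the right group. By \eqref{eq:move},
\[
g_{t+1}(a)=\xi^A_t+\frac{m_*}{m_*+M_*-u}\,d_t+O(h).
\]
Since $a\in J_{t+1}$, we also have $g_{t+1}(a)=\xi_t^A+1+O(h)$. Therefore
\[
d_t=1+\frac{M_*-u}{m_*}+O(h).
\]
So, while the left strip is non-empty, $d_t$ stays within $O(h)$ of a fixed set of $O(nh)$ points. It changes by $O(h)$ at each step, and is thus confined to one connected component of a set of measure $O(nh^2)$. The same holds for the right gap $\xi_t^{A'}-\xi_t^B$ while the right strip is non-empty.

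While both strips are non-empty, the diameter consequently varies by $O(nh^2)$. The smallest opinion never decreases and the largest never increases, so all three entries of $\xi_t$ vary by $O(nh^2)$. If one strip becomes empty, it stays empty. The outer group on that side is then cut off within two steps, and stops after one more. The same argument now applies to the two remaining groups, which form an independent system, for as long as the other strip is non-empty. If that strip empties too, all motion stops within three steps.

Since $nh^2\to0$, the induction is complete. In particular the frozen profile is $\theta$-close. Its clusters are more than $1$ apart, so each block lies in a single cluster. Consecutive blocks are less than $2$ apart, so there is no room for another cluster between them. Hence there are exactly three clusters.
\end{proof}

\section{Final remarks}
The limit in Proposition \ref{prop:limit} satisfies
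\[
1+\frac mM<d<2,
\]
and both inequalities are used. The first removes every agent who sees two clusters in full. It fails at $L=6$, where such agents bring about the consensus found in \cite{W}. The second ensures that no agent is out of sight of all the large clusters. Non-rigorous estimates suggest that both hold for about $6.84<L<7.09$, but we have not made the neighbourhood in Theorem \ref{thm:main} explicit.

The following problems remain open.
\begin{itemize}
\item To prove fragmentation for some $L$ between $5.2$ and $6$, as Conjecture \ref{con} predicts. The clusters appear to form later there, so a longer computation would be needed.
\item To prove fragmentation for all large $L$. The gaps are then expected to exceed $2$, and one would have to control agents who see no large cluster.
\item To settle Hegselmann's suggestion in its literal form. Near $L=7$, Theorem \ref{thm:main} excludes consensus for all but boundedly many $n$, and says nothing about those.
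\end{itemize}

\section*{Appendix A: Explicit formulas for the first three updates}
By symmetry it is enough to consider $a\le7/2$. We have $f_1(a)=(a+1)/2$ on $[0,1]$ and $f_1(a)=a$ on $[1,6]$. Averaging once more gives the continuum form of the formulas in \cite[Appendix A]{W}:
\[
f_2(a)=\begin{cases}
\frac s4+\frac1{2s},\quad s=3+a,&0\le a\le1,\\[2pt]
\frac s2+\frac1{4s},\quad s=1+a,&1\le a\le\frac32,\\[2pt]
1+\frac4s-\frac s2,\quad s=4-a,&\frac32\le a\le2,\\[2pt]
a,&2\le a\le5.
\end{cases}
\]
On the first three pieces, $f_2(a)=y$ is solved by
\[
s=2y+\sqrt{4y^2-2},\qquad s=y+\sqrt{y^2-\tfrac12},\qquad s=\sqrt{(y-1)^2+8}-(y-1),
\]
respectively. With $K=\frac12\ln\frac43+\frac{17}4\ln\frac54-\frac58=0.467201\ldots$, the integral $S_2$ on the four pieces is
\begin{gather*}
\tfrac{s^2-9}8+\tfrac12\ln\tfrac s3,\qquad S_2(1)+\tfrac{s^2-4}4+\tfrac14\ln\tfrac s2,\\
K+3-s+\tfrac{s^2}4-4\ln\tfrac s2,\qquad\tfrac{a^2}2+K.
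\end{gather*}
This gives $f_3=(S_2(v)-S_2(u))/(v-u)$ in closed form, and \eqref{eq:der} gives $f_3'$.

Up to reflection in $7/2$, the singular opinions are $0$ at time $0$, then $\frac12$ and $1$ at time $1$, and $\frac{11}{12},\frac98,\frac{27}{20},2$ at time $2$. At time $3$ they are the values of $f_3$ at the nodes
\[
0,\quad0.4142,\quad1,\quad1.5,\quad1.9434,\quad2,\quad2.125,\quad2.35,\quad3.
\]

The bounds for $f_3'$ on the first cell of Table 1 come from \eqref{eq:der}, with $v$ and $\delta$ between their end values. On every other cell $f_3'$ is monotone, so its end values give the bounds. To see this, first let $\sqrt2-1\le a\le f_2^{-1}(23/12)$. Then $f_3=v/2+K/v$ with $v=f_2+1\ge2$, which is convex on each piece of $f_2$. For the remaining $a\le3$, write $f_3=\Phi\circ f_2$ and regard $\rho=1/f_2'(u)$ as a function of the opinion. Then
\[
(v-u)\Phi'=2+(\rho-1)(1+\delta),\qquad(v-u)\Phi''=(1+\delta)\rho'+(\rho-1)(2\Phi'-1).
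\]
For $u<1$ we have $\rho>4.5$ and $|\rho'|<5.1$. For $1<u<3/2$ we have $\rho>2.1$ and $|\rho'|<0.75$. In both ranges $\delta$ increases, with $\Phi'>1.4$ and $\delta<0.06$, so $\Phi''>0$ and $f_3$ is convex. For $3/2<u<2$ we have $f_2(a)=a$, $\rho<1$, $\rho'<0$ and $\Phi'>1/2$, so $f_3$ is concave.

Finally, the column $S_3$ lists integrals of this elementary function. They can be confirmed by the trapezoidal rule with step at most $0.01$ on each cell. By Lemma \ref{lem:interp} and the monotonicity of $f_3'$, the total error of that rule is below $3\cdot10^{-5}$. This also suffices for the stated accuracy of $f_4$.

\end{document}
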